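# Does Patience Pay? The Quantum Limit on Observing Infrared Effects in de Sitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitons leaving the de Sitter horizon make the metric perform a random walk. Ferreira, Sandora and Sloth conjectured that quantum uncertainty prevents an observer inside the horizon from measuring this walk, however long they wait. We show that the conjecture is false in linearized quantum gravity, and we find the exact limit that replaces it. Of the variance accumulated in $N$ e-folds, the unobservable part is worth $\frac2\pi\int_0^N\arctan(e^{-s/2})\,ds$ e-folds. This never exceeds $4K/\pi\approx1.17$, where $K$ is Catalan's constant. The bound holds for every apparatus in the static patch, and a quadrupole detector comes arbitrarily close to it. A spinning version of the detector reaches any fixed relative accuracy, even over a Page time. In power-law inflation, a finite fraction of the tensor variance stays hidden forever.

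## 1 Introduction

An observer in de Sitter space lives in a world that seems to have no history. The horizon keeps its distance, the temperature never changes, and disturbances are swept away in a few Hubble times. Seen from future infinity, the same spacetime has a very long history. Each e-fold freezes a new layer of gravitational waves, and the layers add up to a soft mode $\gamma_L$. After $N$ e-folds its variance is of order $N/S$, where $S=8\pi^2M_p^2/H^2$ is the horizon entropy. It reaches order one at the Page time, $N\sim S$ [3].

Can anyone see this happen? A constant $\gamma_L$ can be removed locally by a change of coordinates, which suggests that it is a gauge artifact [4]. A *meta-observer*, who surveys the late-time geometry, can see it [5]. Ferreira, Sandora and Sloth asked about a *patient observer*, who stays inside one horizon and keeps a record while the mode builds up [1, 2]. They examined a carousel of satellites and a pair of clocks. In both cases they found that quantum noise exceeds the signal at all times unless the device is too large or too heavy for the horizon. They conjectured that every detector is censored in this way. Later discussions have described the effect as unobservable [6] or referred back to these difficulties [7].

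Several related results are known. Classical sources in de Sitter leave a memory in the metric [8], and the random walk of a light scalar can be derived within the static patch [9]. Danielson, Satishchandran and Wald showed that soft gravitons steadily decohere a quadrupole superposition in de Sitter [10]. The effect can be attributed to the local tidal field [11], and its rate has been computed [12]. A decoherence rate, however, does not tell us whether a record made in a single run agrees with the mode that a meta-observer later finds, or how close the agreement can be.

We answer both questions. We prove a lower bound on the error of an arbitrary apparatus and construct a detector that approaches it. We then show that the detector can carry its own reference frame for a Page time. Two ideas are borrowed. One is to record the signal in a conserved quantity [13]. The other is a minimization over modes on one side of a horizon, which was used for a different problem in [14] and produces the same $\operatorname{sech}$ kernel there.

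As in the estimates of [1], the gravitons are free and start in the Bunch–Davies state. Their coupling to the detector, including its backreaction on them, is treated to all orders. As in [10], we assume that the laboratory is protected from non-gravitational noise.

## 2 Tidal fields and gauge invariance

We set $H=1$, so that $a=e^t=-1/\eta$ and $G=\pi/S$. The observer sits at $\mathbf x=0$, and their static patch is $|\mathbf x|<-\eta$. In the metric $ds^2=-dt^2+a^2(\delta_{ij}+\gamma_{ij})dx^idx^j$, the graviton field is

$$
\gamma_{ij}=\frac{2}{M_p}\sum_s\int\frac{d^3k}{\sqrt{2k^3(2\pi)^3}}\,e^s_{ij}(\hat k)\,v(-k\eta)\,e^{i\mathbf k\cdot\mathbf x}a_s(\mathbf k)+\text{h.c.},\qquad v(\xi)=(1-i\xi)e^{i\xi},\tag{2.1}
$$

with polarization tensors of unit norm.

Let $e^A$, $A=0,\dots,4$, be a real orthonormal basis of symmetric traceless tensors, with $e^0_{ij}=\sqrt{3/2}\,(\hat z_i\hat z_j-\delta_{ij}/3)$. On these tensors the angular average of the transverse-traceless projector is $2/5$ times the identity. The operators

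$$
c_A(u)=\sqrt{\frac5{8\pi}}\,k^{3/2}\int d\Omega\sum_s e^A_{ij}e^s_{ij}\,a_s(\mathbf k),\qquad u=\ln k,
$$

therefore obey $[c_A(u),c_B^\dagger(u')]=\delta_{AB}\delta(u-u')$. The five components are independent copies of one system, so we drop the label $A$ until Section 4. Define

$$
\Phi[h]=\sigma\int du\,\big(h\,c+\bar h\,c^\dagger\big),\qquad \sigma^2=\frac{2}{5\pi^2M_p^2}=\frac{16}{5S}.\tag{2.2}
$$

With $\|h\|^2=\int|h|^2du$, we have

$$
\langle\Phi[h]^2\rangle=\sigma^2\|h\|^2,\qquad \big[\Phi[h],\Phi[h']\big]=2i\sigma^2\,\mathrm{Im}\!\int h\,\bar h'\,du .\tag{2.3}
$$

The component $e^A_{ij}\gamma_{ij}$ at the observer's position is $\gamma(t)=\Phi[v(ke^{-t})]$. Since $v(0)=1$, the frozen field seen through a real window $W(u)$ is $\gamma_W=\Phi[W]$. This is what the meta-observer measures. The soft mode $\gamma_L$ is the case where $W=1$ for $0<u<N$ and $W=0$ otherwise, so that $\langle\gamma_L^2\rangle=\sigma^2N$.

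The patient observer has access to the tidal field, the electric Weyl tensor $E_{ij}$. It is gauge invariant at linear order because the background Weyl tensor vanishes. In a parallel-propagated frame, neighboring comoving geodesics have separation $X=a(1+\gamma/2)X_0$. Comparing with the deviation equation $\ddot X=(1-E)X$ gives

$$
E(t)=-\tfrac12(\ddot\gamma+2\dot\gamma)=\Phi\big[-\tfrac i2\xi^3e^{i\xi}\big],\qquad \xi=ke^{-t}.\tag{2.4}
$$

For a real, smooth filter $f$ of compact support, it follows that

$$
Y_f\equiv-\int f E\,dt=\int\big(\tfrac12\ddot f-\dot f\big)\gamma\,dt=\Phi[h_f],\qquad h_f=\frac i2\int dt\,f(t)\,\xi^3e^{i\xi}.\tag{2.5}
$$

Call $w$ a *ramp* if it is smooth, equals $0$ before some time and equals $1$ after some later time. For $f(t)=w(t)-w(t-N)$, the observable $Y_f$ is the difference between averages of $\gamma$ at the end and at the start of the experiment. A constant mode drops out, but its growth does not. The friction term in (2.4), which is absent in flat space, turns the accumulated soft mode into an accumulated tidal impulse.

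We need three properties of the functions $h_f$. Hats denote Fourier transforms, $\hat h(\omega)=\int e^{-i\omega u}h\,du$, and similarly for functions of $t$.

First, $h_f$ is analytic in $k$. It is $O(k^3)$ at the origin and decreases faster than any power in the closed upper half plane. On the imaginary axis $k=iz$ it is real:

$$
h_f=\tfrac12\int dt\,f(t)\,(ze^{-t})^3\exp(-ze^{-t}).
$$

Rotating the contour onto this axis gives

$$
\hat h_f(\omega)=e^{\pi\omega/2}\tilde f(\omega),\qquad \tilde f\equiv\tfrac12\Gamma(3-i\omega)\hat f,\qquad \|h_f\|^2=\int\frac{d\omega}{2\pi}\cosh\pi\omega\,|\tilde f|^2 .\tag{2.6}
$$

The last equality uses the reality condition $\tilde f(-\omega)=\overline{\tilde f(\omega)}$.

Second, the functions $\tilde f$ are *dense*, in the norm (2.6), among all functions of finite norm that obey this reality condition. Indeed,

$$
\tfrac14|\Gamma(3-i\omega)|^2\cosh\pi\omega=\tfrac{\pi}{4}\,\omega(1+\omega^2)(4+\omega^2)\coth\pi\omega
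$$

lies between two positive multiples of $(1+|\omega|)^5$. The norm is thus equivalent to the Sobolev $H^{5/2}$ norm of $f$, in which smooth functions of compact support are dense.

Third, for any filter $g$, the operator

$$
B_g=\Phi[\bar h_g]\tag{2.7}
$$

commutes with the field everywhere in the static patch. By (2.1), the commutator $[\gamma_{ij}(\eta,\mathbf x),B_g]$ is proportional to an angular integral of a real projector times

$$
\mathrm{Im}\int_0^\infty\frac{dk}k\,v(-k\eta)\,e^{ik\,\hat k\cdot\mathbf x}\,h_g(k).\tag{2.8}
$$

When $|\mathbf x|<-\eta$, the integrand decays in the first quadrant and we may rotate to $k=iz$. There it is $(1-z\eta)e^{z(\eta-\hat k\cdot\mathbf x)}h_g(iz)\,dz/z$, which is real. Hence (2.8) vanishes.

## 3 Uncertainty vs Patience

By an apparatus we mean any quantum system that starts out uncorrelated with the gravitons and couples to them only inside the static patch. It may run for as long as we like, be nonlinear, and use feedback. Let $U$ be the joint evolution in the interaction picture, and let $R$ be the Heisenberg operator of the final reading. The meta-observer finds $\gamma_W^{\rm out}=U^\dagger\gamma_WU$. In the manner of [15], we define the error and the disturbance by

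$$
\Delta^2=\langle(R-\gamma_W^{\rm out})^2\rangle,\qquad \mathcal D^2=\langle(\gamma_W^{\rm out}-\gamma_W)^2\rangle .\tag{3.1}
$$

A good measurement makes both small. The second condition ensures that the apparatus has not produced the mode that it reports.

We begin with what no apparatus can do. By the third property, $B_g$ commutes with $U$ and with $R$. Therefore $[R-\gamma_W^{\rm out},B_g]=-[\gamma_W,B_g]$, whatever the apparatus is. The uncertainty relation and (2.3) give

$$
\Delta^2\ \ge\ \sigma^2\,\frac{\big(\mathrm{Im}\int Wh_g\,du\big)^2}{\|h_g\|^2}.\tag{3.2}
$$

The imaginary part of $\overline{\hat W}\tilde g$ is odd in $\omega$, so (2.6) implies

$$
\mathrm{Im}\int Wh_g\,du=\int\frac{d\omega}{2\pi}\sinh\frac{\pi\omega}2\;\mathrm{Im}\big(\overline{\hat W}\tilde g\big).\tag{3.3}
$$

By density, we may let $\tilde g$ approach $i\hat W\sinh(\pi\omega/2)/\cosh\pi\omega$. This yields

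$$
\Delta^2\ge\sigma^2\mathcal F[W],\qquad \mathcal F[W]=\int\frac{d\omega}{2\pi}\,|\hat W|^2\,\frac{1-\operatorname{sech}\pi\omega}{2}.\tag{3.4}
$$

The same argument applies if $R$ is compared with the undisturbed $\gamma_W$.

Next we show that nothing more is hidden. Using (2.6) and completing the square,

$$
\|h_f-W\|^2=\mathcal F[W]+\mathcal A,\qquad \mathcal A=\int\frac{d\omega}{2\pi}\cosh\pi\omega\,|\tilde f-\tilde f_*|^2,\qquad \tilde f_*=\hat W\,\frac{\cosh(\pi\omega/2)}{\cosh\pi\omega}.\tag{3.5}
$$

Density lets us choose $f$ with $\mathcal A\le\lambda$, for any $\lambda>0$.

For the soft mode, a single ramp does this for every $N$. Take $f(t)=w(t)-w(t-N)$. Then $\hat f=\widehat{\dot w}\,\hat W$ and $|\hat W|\le2/|\omega|$, so

$$
\mathcal A\le4\int\frac{d\omega}{2\pi}\cosh\pi\omega\,|Z|^2,\qquad Z=\frac1{i\omega}\left[\tfrac12\Gamma(3-i\omega)\widehat{\dot w}-\frac{\cosh(\pi\omega/2)}{\cosh\pi\omega}\right].\tag{3.6}
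$$

Both terms in the bracket equal one at $\omega=0$. Thus $Z$ is regular, obeys the reality condition and has finite norm. Adding a compactly supported $\varphi$ to $w$ changes $Z$ to $Z+\tilde\varphi$. By density, the right side of (3.6), which does not depend on $N$, can be made as small as we like.

To measure $Y_f$, give a body the mass quadrupole $q\,f(t)\,e^A_{ij}$. Here $q$ is an internal variable that is conserved and confined to $|q|\le Q$. We call it the pointer. The standard tidal coupling is

$$
H_{\rm int}=\tfrac12\,q\,f(t)\,\mathcal E(t),\qquad \mathcal E=\chi*E .\tag{3.7}
$$

We model the finite size $\ell$ of the body by a form factor $\chi$, a smooth, even, nonnegative bump of unit area supported in $|t|<\ell$. It replaces $f$ by $\chi*f$. Since $|\hat\chi-1|\le\ell|\omega|$, this changes $\mathcal A$ and the bound (3.6) arbitrarily little for small $\ell$. From now on $Y=Y_{\chi*f}$, and $\lambda$ bounds the corresponding $\mathcal A$.

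The commutator of $\mathcal E$ with itself is a c-number, so the evolution can be found exactly:

$$
U=e^{iqY/2}\,e^{i\vartheta(q)}.\tag{3.8}
$$

The phase $\vartheta(q)$ contains the gravitational self-interaction of the body and any internal energy that depends on $q$. It is a fixed function of $q$, independent of the state of the gravitons. We remove it by tuning the internal energies.

Let $p$ be conjugate to $q$. Prepare the pointer in the state $Q^{-1/2}\cos(\pi q/2Q)$, for which $\langle p^2\rangle=\pi^2/4Q^2$, and read $2p$ at the end. Equations (3.8) and (2.3) give

$$
R=Y+2p,\qquad \gamma_W^{\rm out}=\gamma_W+q\,\sigma^2\,\mathrm{Im}\!\int Wh_{\chi*f}\,du .\tag{3.9}
$$

The last integral is small. The product $\overline{\hat W}\tilde f_*$ is real, so $\tilde f_*$ contributes nothing to (3.3). The Cauchy–Schwarz inequality bounds the contribution of the remainder by $\sqrt{\mathcal F\lambda}$. The pointer state is real and even, so all cross terms in (3.1) vanish, and

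$$
\Delta^2\le\sigma^2(\mathcal F+\lambda)+\frac{\pi^2}{Q^2}+Q^2\sigma^4\mathcal F\lambda,\qquad \mathcal D^2\le Q^2\sigma^4\mathcal F\lambda .\tag{3.10}
$$

Choose $Q=\lambda^{-1/4}/\sigma$ and let $\lambda\to0$. Then $\Delta^2\to\sigma^2\mathcal F$ and $\mathcal D\to0$, so the bound (3.4) is sharp. Five pointers achieve it for all five components at once.

It remains to evaluate $\mathcal F$ for the soft mode. The inverse Fourier transform of $\operatorname{sech}\pi\omega$ is $\operatorname{sech}(u/2)/2\pi$, which gives

$$
\mathcal F(N)=\frac N2-\frac1{4\pi}\int_0^N\!\!\int_0^N\operatorname{sech}\frac{u-u'}2\,du\,du' .
$$

Its derivative is $\frac2\pi\arctan e^{-N/2}$. We conclude that

$$
\boxed{\ \inf_{\rm apparatus}\Delta^2=\frac{16}{5S}\cdot\frac2\pi\int_0^N\arctan\big(e^{-s/2}\big)\,ds\ <\ \frac{16}{5S}\cdot\frac{4K}{\pi}\ }\tag{3.11}
$$

where $K=\int_0^1\arctan x\;dx/x\approx0.916$. The limit $4K/\pi$ is approached as $N\to\infty$. *The signal variance grows as $16N/5S$, while the unavoidable error stays below that of $1.17$ e-folds.* Even for an arbitrary window, (3.4) shows that less than half of the variance is hidden.

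Why did the carousel of [1] appear to fail? Its displacement was taken to be proportional to $\gamma_L$ and compared with the spreading of a free mass, $\delta x^2\gtrsim t/m$. A tethered satellite, however, does not follow the Hubble flow. For small angles, (2.4) gives $\ddot\theta=-E_{xy}$, and hence

$$
\dot\theta=\gamma_{xy}+\tfrac12\dot\gamma_{xy}+\text{const}.
$$

The soft mode is stored in the angular momentum. The spreading bound is the standard quantum limit for position, and it does not restrict the measurement of a quantity conserved by the free motion [13].

The clock estimate of [1] does not apply to our detector either. Its clock only has to switch the quadrupole on and off, and pointer states of equal energy have no running relative phase for time dilation to scramble.

## 4 Spin vs the Page time

One objection in the spirit of [1] remains. We have assumed that the axes of the quadrupole stay fixed. A body at rest with moment of inertia $I$ loses its orientation according to $\delta\theta^2\gtrsim t/I$. Anything that fits inside the horizon has $I\lesssim S$, so its orientation is lost by the Page time. The detector also feels tidal torques. We now show that spinning it solves both problems.

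Let the body be a quantum symmetric top with unit axis $\mathbf b$ and conserved axial spin $\mathbf J\cdot\mathbf b=j\ge1$. Its free Hamiltonian $H_{\rm top}$ is $(\mathbf J^2-j^2)/2I$, where $I$ may depend on $q$ and $t$, plus the internal energy. Its quadrupole is $qf(t)\sqrt{3/2}\,(b_ib_j-\delta_{ij}/3)$, so

$$
H_{\rm int}=\tfrac12qf(t)\sum_AT_A\,\mathcal E_A(t),\qquad T_A=\sqrt{3/2}\;e^A_{ij}b_ib_j .\tag{4.1}
$$

The top starts in the state $J=J_z=j$. Only the pointer is read, so no external frame is needed.

Replacing $T_A$ by $\delta_{A0}$ gives the ideal detector of Section 3, measuring the component $A=0$. Let $\Psi$ and $\Psi_0$ be the true and ideal final states of the whole system. Define $C(t)=\langle\mathcal E_0(t)\mathcal E_0(0)\rangle$ and

$$
\Lambda=\iint|f(t)f(t')C(t-t')|\,dt\,dt',\qquad \delta=\frac{Q^2\Lambda}{j}.
$$

We will prove that

$$
\|\Psi-\Psi_0\|\le54\sqrt\delta\qquad\text{whenever }\delta\le10^{-4}.\tag{4.2}
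$$

Since $q$ is conserved, it suffices to do so at each fixed $q$.

We first bound the tilt of the axis. Let $\mathcal H_m$ be spanned by the states of the top with $J\le j+m$ and $J_z\ge j-m$. The free evolution preserves $\mathcal H_m$, and each $b_i$ maps it into $\mathcal H_{m+1}$. For a unit vector in $\mathcal H_m$ with $m\le j$,

$$
\langle J_x^2+J_y^2\rangle\le(j+m)(j+m+1)-(j-m)^2\le j(5m+1),
$$

$$
\langle(\mathbf J-j\mathbf b)^2\rangle=\langle\mathbf J^2-j^2\rangle\le j(5m+1).
$$

Write $j\mathbf b=\mathbf J-(\mathbf J-j\mathbf b)$ and $b_\perp^2=b_x^2+b_y^2$. The triangle inequality gives

$$
\langle b_\perp^2\rangle\le\frac{4(5m+1)}{j}.\tag{4.3}
$$

For $m>j$ this holds trivially.

The operators $D_A=T_A-\delta_{A0}$ map $\mathcal H_m$ into $\mathcal H_{m+2}$. They satisfy $\sum_AD_A^2=3b_\perp^2$ and $D_0=-\frac32(b_x^2+b_y^2)$. For $\psi\in\mathcal H_{2n-2}$, applying (4.3) once and twice respectively gives

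$$
\|D_A\psi\|\le\sqrt{\frac{120n}{j}}\,\|\psi\|,\qquad \|D_0\psi\|\le\frac{120n}{j}\,\|\psi\| .\tag{4.4}
$$

Now pass to the interaction picture of the ideal detector. The remaining interaction is

$$
V(t)=\tfrac12qf(t)\Big[\sum_AD_A(t)\,\mathcal E_A(t)+\mu(t)D_0(t)\Big],\qquad \mu(t)=\frac{iq}2\int_{-\infty}^tf(t')\,[\mathcal E_0(t'),\mathcal E_0(t)]\,dt' .
$$

The c-number $\mu$ is the retarded field of the detector itself, and $\frac12Q\int|f\mu|\,dt\le\frac12Q^2\Lambda$.

At order $n$ in the Dyson series, collect the terms with $s$ factors of $\mathcal E$ and $n-s$ factors of $\mu$. Every $D_A$ acts on a vector in $\mathcal H_{2n-2}$, so (4.4) applies to it. In the squared norm, Wick's theorem gives $(2s-1)!!\le s^s$ pairings. After summing over $A$ and integrating, each pair contributes at most $5\Lambda$. These bounds are symmetric in the times, so time ordering supplies a factor $1/[s!(n-s)!]$ in the norm. The norm of these terms is therefore at most

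$$
\frac{1}{s!\,(n-s)!}\left(\frac{Q^2}{4}\cdot\frac{120n}{j}\cdot5\Lambda s\right)^{s/2}\left(\frac{Q^2\Lambda}2\cdot\frac{120n}j\right)^{n-s}\le\frac{n^n\,(150\delta)^{s/2}(60\delta)^{n-s}}{s!\,(n-s)!}.
$$

Sum over $s$ and use $n^n/n!\le e^n$. For $\delta\le10^{-4}$, the whole of order $n$ is bounded by

$$
\big[e\,(\sqrt{150\delta}+60\delta)\big]^n\le(35\sqrt\delta)^n .
$$

Summing this geometric series over $n\ge1$ proves (4.2).

To use this bound we need $\Lambda$. Equation (2.4) gives

$$
\langle E(t)E(0)\rangle=-\frac{15\,\sigma^2}{32\sinh^6[(t-i0)/2]},
$$

so the smeared correlator $C$ is smooth and decays exponentially. Young's inequality gives $\Lambda\le\int f^2dt\int|C|\,dt$ and $\int f^2dt\le N\big(\int|\dot w|\,dt\big)^2$. Hence

$$
\delta\le c\,\frac{Q^2\sigma^2N}{j},\tag{4.5}
$$

where $c$ depends only on the ramp and the form factor.

Fix any ramp and any small $\ell$, and take $Q=\kappa/(\sigma\sqrt N)$. By (3.10), the ideal detector has

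$$
\frac{\Delta^2}{\langle\gamma_L^2\rangle}\le\frac{\pi^2}{\kappa^2}+\frac{\mathcal F+\lambda}N+\frac{\kappa^2\mathcal F\lambda}{N^2},\tag{4.6}
$$

while $\delta\le c\kappa^2/j$. The probability of any joint outcome for the two observers differs from its ideal value by at most $\|\Psi-\Psi_0\|$. Chebyshev's inequality now gives the following result.

*For every $\tau>0$ there are $\kappa$, $j$ and $N_0$, none depending on $S$, with this property. For all $N\ge N_0$, the reading of the spinning detector lies within $\tau\langle\gamma_L^2\rangle^{1/2}$ of $\gamma_L^{\rm out}$ with probability at least $1-\tau$.*

This includes $N\sim S$. To approach the optimum (3.11) instead, we take $Q=\lambda^{-1/4}/\sigma$, and (4.5) shows that $j\gg cN/\sqrt\lambda$ suffices.

The pointer can also be finite. Let $q$ take $d$ values spaced by $2Q/(d+1)$, with amplitudes proportional to $\sin[\pi l/(d+1)]$, $l=1,\dots,d$, as in phase estimation [16]. The canonical phase measurement then has an error $\phi$ with $\langle\cos\phi\rangle=\cos[\pi/(d+1)]$. Since $\phi^2\le\frac{\pi^2}2(1-\cos\phi)$, the term $\pi^2/Q^2$ in (3.10) becomes at most $\pi^4/4Q^2$. The reading is now defined modulo $2\pi(d+1)/Q$, which matters with vanishing probability when $d\gg\kappa$. A register whose size is independent of $S$ thus suffices for any fixed relative accuracy.

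Finally, we estimate the mass $M$ that this takes. The quadrupole needs $M\gtrsim Q/\ell^2$, which is at most of order $\sqrt S$, and the spin needs $M\gg j/\ell$. The Schwarzschild radius is $2\pi M/S$. For $M\sim S^{3/4}$ and large $S$, both needs are met and

$$
r_s\ll\ell\ll L_H=1 .
$$

These are the conditions on mass and size that [1] found could not be met. Our model holds the center of the body on a geodesic. The neglected recoil accumulates a velocity of order $\sigma\sqrt N(j+Q)/M$, which tends to zero in the same limit for $N\lesssim S$. For the optimal detector, the condition $j\gg N$ fits within the same kind of budget when $N\ll S$.

## 5 Inflation

Whether a changing Hubble rate helps the observer was left open in [1]. For tensor modes in power-law inflation, the argument of Section 3 shows that it cannot lower the limit (3.4).

Let $\epsilon=-\dot H/H^2$ be constant, with $0<\epsilon<1/2$, and put $\beta=\epsilon/(1-\epsilon)$ and $\nu=3/2+\beta$. The event horizon is still $|\mathbf x|=-\eta$. With $\sigma$ now the amplitude at $k=1$, the mode function $v(-k\eta)$ is replaced by

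$$
k^{-\beta}v_\nu(-k\eta),\qquad v_\nu(\xi)=\frac{2^{1-\nu}}{\Gamma(\nu)}(-i\xi)^\nu K_\nu(-i\xi).
$$

Here $K_\nu$ is the modified Bessel function. The frozen mode is still $\Phi[W]$, if we include the tilt $k^{-\beta}$ in $W$.

On the axis $k=iz$, the new mode function is $e^{-i\pi\beta/2}$ times a real function that decays like $e^{z\eta}$ up to a power. The contour argument (2.8) therefore shows that $B_g=\Phi[e^{-i\pi\beta/2}\bar h_g]$ commutes with the tensor field inside the horizon. It also commutes with the scalar perturbations.

The bound (3.2) now holds with $W$ replaced by $e^{i\pi\beta/2}W$. The right side of (3.3) becomes

$$
\int\frac{d\omega}{2\pi}\Big[\sin\frac{\pi\beta}2\cosh\frac{\pi\omega}2\,\mathrm{Re}\big(\overline{\hat W}\tilde g\big)+\cos\frac{\pi\beta}2\sinh\frac{\pi\omega}2\,\mathrm{Im}\big(\overline{\hat W}\tilde g\big)\Big].
$$

Let $\tilde g$ approach $\hat W\big[\sin\frac{\pi\beta}2\cosh\frac{\pi\omega}2+i\cos\frac{\pi\beta}2\sinh\frac{\pi\omega}2\big]/\cosh\pi\omega$. We obtain

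$$
\Delta^2\ge\sigma^2\int\frac{d\omega}{2\pi}\,|\hat W|^2\,\frac{1-\cos\pi\beta\,\operatorname{sech}\pi\omega}2 ,\tag{5.1}
$$

which exceeds (3.4) for every nonzero window.

For all the modes that will ever leave the horizon after a given time, $W=e^{-\beta u}$ on $u>0$. The convolution used in Section 3 then gives

$$
\frac{\Delta^2}{\langle\gamma_W^2\rangle}\ge\frac12\left[1-\frac{\cos\pi\beta}{\pi}\int_0^\infty e^{-\beta s}\operatorname{sech}\frac s2\,ds\right]=\frac{4K}\pi\,\epsilon+O(\epsilon^2).\tag{5.2}
$$

The signal now saturates, so no amount of waiting sends the relative error to zero. We have not constructed a detector that attains (5.1).

## 6 Conclusion

The growth of the soft mode in de Sitter space is recorded in the tidal impulse along a single worldline, and a small, light detector can read that record. Quantum mechanics does censor part of it, by an amount that is exactly calculable: *however long the observer waits, less than $4K/\pi$ e-folds' worth of the accumulated variance is hidden.* For an experiment lasting about one e-fold, the minimal error is comparable to the signal, which resembles the threshold found in [1]. For longer experiments the relative error falls as $N^{-1/2}$.

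These results concern free gravitons and idealized quantum detectors. The range $1\ll N\ll S$, where $\gamma_L$ is small and the linear theory is under control, already contradicts the conjecture. At $N\sim S$ we have shown that the Heisenberg uncertainty of the detector's pointer and orientation creates no obstruction. We have not included graviton self-interactions there, and relating the record to the nonlinear geometry at the Page time remains an open problem.

## References

[1] R. Z. Ferreira, M. Sandora and M. S. Sloth, *Is Patience a Virtue? Cosmic Censorship of Infrared Effects in de Sitter*, arXiv:1705.06380.

[2] R. Z. Ferreira, M. Sandora and M. S. Sloth, *Patient Observers and Non-perturbative Infrared Dynamics in Inflation*, arXiv:1703.10162.

[3] S. B. Giddings and M. S. Sloth, arXiv:1104.0002 and arXiv:1109.1000.

[4] Y. Urakawa and T. Tanaka, arXiv:1007.0468.

[5] E. Witten, *Quantum Gravity in de Sitter Space*, hep-th/0106109.

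[6] P. Creminelli and F. Vernizzi, *The Memory of Primordial Gravitational Waves*, arXiv:2407.08472, footnote 4.

[7] M. S. Sloth, *Three Advanced Lectures on Inflation*, arXiv:2606.06581, Section 3.7.

[8] Y.-Z. Chu, arXiv:1603.00151; G. Compère, S. J. Hoque and E. Ş. Kutluk, arXiv:2309.02081.

[9] M. Mirbabayi, *Markovian Dynamics in de Sitter*, arXiv:2010.06604.

[10] D. L. Danielson, G. Satishchandran and R. M. Wald, *Killing Horizons Decohere Quantum Superpositions*, arXiv:2301.00026.

[11] J. Wilson-Gerow, A. Dugad and Y. Chen, arXiv:2405.00804; A. Biggs and J. Maldacena, arXiv:2405.02227; D. L. Danielson, G. Satishchandran and R. M. Wald, arXiv:2407.02567.

[12] R. Li, arXiv:2501.00213, using the Weyl correlator of S. S. Kouris, gr-qc/0107064.

[13] C. M. Caves, K. S. Thorne, R. W. P. Drever, V. D. Sandberg and M. Zimmermann, Rev. Mod. Phys. 52 (1980) 341.

[14] D. L. Danielson, J. Kudler-Flam, G. Satishchandran and R. M. Wald, *How to Minimize the Decoherence Caused by Black Holes*, arXiv:2501.04773.

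[15] M. Ozawa, Phys. Rev. A 67 (2003) 042105.

[16] D. W. Berry and H. M. Wiseman, Phys. Rev. Lett. 85 (2000) 5098.
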